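\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\bf 1}}
\def\L{{\bf L}}
\def\sS{{\cal S}}
\def\Sp{{\mathbb S}^{d-1}}
\def\tr{\operatorname{tr}}
\def\wt{\widetilde}
\def\eps{\varepsilon}

\begin{document}

\title{\Large\bf Martin boundary of Lipschitz domains\\ for general L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all symmetric L\'evy processes with jumps in $\R^d$, $d\ge2$, for which the Martin boundary and the minimal Martin boundary of every bounded Lipschitz domain coincide with the Euclidean boundary. This happens if and only if the L\'evy measure $\nu$ satisfies
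$\int_{K\cap B(0,1)}\E_0[\tau_{B(0,|z|)}]\,\nu(dz)=\infty$ for every open cone $K$.
No density, scaling or nondegeneracy is assumed, and the Harnack inequality may fail. For a stable process the condition says that the spectral measure has full support. A directional version of the result identifies the Martin boundary of every bounded $C^1$ open set for every nondegenerate symmetric stable process.
\end{abstract}

\section{Introduction}

Martin \cite{M} attached to every domain an ideal boundary which parametrizes its minimal positive harmonic functions, and Kunita and Watanabe \cite{KW} carried the construction over to Markov processes. A basic problem is to decide when this ideal boundary is the Euclidean one. For Brownian motion in a bounded Lipschitz domain the two agree, by the theorem of Hunt and Wheeden \cite{HW}.

For isotropic stable processes the same was proved for Lipschitz domains in \cite{B99,CS,MS}, for $\kappa$-fat sets in \cite{SW}, and for arbitrary open sets, where some boundary points may be non-minimal, in \cite{BKK08}. Kim, Song and Vondra\v{c}ek \cite{KSV} dropped rotational invariance. They considered symmetric L\'evy processes whose L\'evy density is comparable to a decreasing radial function with weak scaling, and showed that a boundary point at which the set is $\kappa$-fat carries exactly one Martin boundary point, which is minimal. Arbitrary open sets and wider classes of processes were then treated in \cite{JK,KSV18,GK}. Each of these results rests on a boundary Harnack principle, see \cite{B97,Sz03,BKK15,CC,CW}, and each requires that the jump kernel change by at most a bounded factor when the starting point is moved slightly.

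This requirement excludes many basic examples, such as the rectilinear stable process, whose coordinates are independent one-dimensional symmetric stable processes. For stable processes with singular L\'evy measures the Harnack inequality can fail, and the Green function can be infinite off the diagonal \cite{BS,BC}. The boundary behavior of ratios of solutions is known for such processes in sufficiently smooth sets. Ros-Oton and Serra \cite{RS} treated stable operators in $C^{1,1}$ domains. Grube and Ros-Oton \cite{GR} recently proved a boundary Harnack principle for general symmetric elliptic operators of order $\alpha\in(0,2)$ in $C^1$ domains subject to a Dini-type condition.

In this paper we find exactly which symmetric L\'evy processes with jumps satisfy the conclusion of \cite{HW,KSV} in all bounded Lipschitz domains. The answer is an integral test, and nothing is assumed about the L\'evy measure in advance.

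Here is the setting. Let $X=(X_t,\P_x)$ be a L\'evy process in $\R^d$ with generator
$$
\L\varphi(x)=\sum_{i,j}A_{ij}\partial_{ij}\varphi(x)+b\cdot\nabla\varphi(x)
+\int\big(\varphi(x+z)-\varphi(x)-z\cdot\nabla\varphi(x)\1_{\{|z|<1\}}\big)\nu(dz).
$$
Our only standing assumption is that $\nu\ne0$. Let $\tau_U:=\inf\{t\ge0:X_t\notin U\}$, and for $r,\kappa>0$ and $\theta\in\Sp$ put
$$
\Phi(r):=\E_0\tau_{B(0,r)},\qquad K(\theta,\kappa):=\big\{z\ne0:\big|z/|z|-\theta\big|<\kappa\big\}.
$$

\begin{defn}
A direction $\theta\in\Sp$ is \emph{essential} if
\begin{equation}\label{e:test}
\int_{K(\theta,\kappa)\cap B(0,1)}\Phi(|z|)\,\nu(dz)=\infty\qquad\text{for every }\kappa>0.
\end{equation}
The essential directions form a closed set, denoted by $\sS$. An open set $D$ is \emph{Lipschitz at $Q\in\partial D$ in the direction $\theta$} if, near $Q$, it is the region above the graph of a Lipschitz function in orthonormal coordinates whose last basis vector is $\theta$.
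\end{defn}

By \eqref{e:pruitt} below, \eqref{e:test} is an explicit condition on $(A,b,\nu)$. The same integral appears in Sztonyk's condition \cite{Sz00} for a L\'evy process not to hit the boundary when it leaves a Lipschitz domain, and it is used for that purpose in \cite{KSV}.

Since $X$ need not have a Green function, we regard Martin kernels as measures and test their convergence against continuous functions. For a bounded open set $D$ and $y\in D$ let
$$
G_Df(y):=\E_y\int_0^{\tau_D}f(X_t)\,dt,\qquad s_D:=G_D1,\qquad M_D(y,dx):=\frac{G_D(y,dx)}{s_D(y)} .
$$
The Martin boundary $\partial_MD$ is the set of vague limits on $D$ of $M_D(y_n,\cdot)$ along sequences $y_n\to\partial D$. The limits obtained with $y_n\to Q$ form the set $\partial^Q_MD$.

A nonnegative Radon measure $m$ on $D$ is \emph{harmonic} if, for every $\varphi\in C_c^\infty(D)$, the function $\L\varphi$ is $m$-integrable and $\int_D\L\varphi\,dm=0$. It is \emph{minimal} if it is harmonic and nonzero, and dominates no harmonic measures other than its own multiples. For symmetric $X$, Remark \ref{r:classical} compares these notions with the pointwise ones. For nonsymmetric $X$ they describe the harmonic functions of the dual process.

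Our main result is the following.

\begin{thm}\label{t:main}
Let $d\ge2$ and let $X$ be a symmetric L\'evy process with $\nu\neq0$. The following are equivalent.
\begin{itemize}
\item[(i)] Every direction is essential.
\item[(ii)] For every bounded Lipschitz domain $D$ and every $Q\in\partial D$, the set $\partial_M^QD$ is a single point, and this point is minimal.
\end{itemize}
If (i) fails, then some bounded Lipschitz domain has a Martin boundary point which is nonzero and not harmonic.
\end{thm}

For a given set, one direction at each boundary point is enough, and symmetry is not needed.

\begin{thm}\label{t:martin}
Let $D$ be a bounded open set which is Lipschitz at every $Q\in\partial D$ in some direction $\theta=\theta(Q)$ with $\pm\theta\in\sS$. Then $y\mapsto M_D(y,\cdot)$ extends to a homeomorphism of $\overline D$ onto its image, and $M_D(Q,\cdot)$ is minimal for every $Q\in\partial D$. The formula
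\begin{equation}\label{e:rep}
m=\int_{\partial D}M_D(Q,\cdot)\,\mu(dQ)
\end{equation}
is a bijection between the finite measures $\mu$ on $\partial D$ and the measures $m$ which are harmonic in $D$. If the resolvent of $X$ is absolutely continuous, then so is each $M_D(Q,\cdot)$.
\end{thm}

Both theorems come from a local result. Let $U$ be a bounded open set and let $u,f$ be bounded Borel functions on $\R^d$. We say that $u$ \emph{has source $f$ in $U$} if
\begin{equation}\label{e:source}
u(x)=\E_x\Big[u(X_{\tau_U})+\int_0^{\tau_U}f(X_t)\,dt\Big],\qquad x\in U .
\end{equation}
This is the equation $-\L u=f$, and for $f=0$ it says that $u$ is regular harmonic in $U$. By the strong Markov property, $\tau_U$ may be replaced in \eqref{e:source} by any stopping time $\sigma\le\tau_U$.

\begin{thm}\label{t:ratio}
Let an open set $D$ be Lipschitz at $Q\in\partial D$ in an essential direction, and let $B$ be a ball centered at $Q$. Let $u,v$ be bounded functions which are continuous in $B$, vanish on $B\setminus D$ and have bounded sources in $D\cap B$. Assume that $v$ and its source are nonnegative and that $v>0$ in $D\cap B$. Then $\lim_{D\ni x\to Q}u(x)/v(x)$ exists and is finite.
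\end{thm}

\begin{corollary}\label{c:examples}
Let $d\geq 2$, $\alpha\in(0,2)$, and let $X$ be symmetric.
\begin{itemize}
\item[(a)] If $X$ is $\alpha$-stable, then $\sS$ is the support of its spectral measure. Thus Theorem \ref{t:main}(ii) holds if and only if this support is $\Sp$.
\item[(b)] If the L\'evy exponent satisfies $\Psi_X(\xi)\asymp|\xi|^\alpha$ for $|\xi|\ge1$, then Theorem \ref{t:martin} applies to every bounded $C^1$ open set. This includes every nondegenerate symmetric stable process.
\item[(c)] If $A=0$ and $\nu$ is infinite and comparable to a rotationally invariant measure, then $\sS=\Sp$.
\end{itemize}
\end{corollary}

Very irregular processes can pass the test. If $(\theta_j)$ is dense in $\Sp$, $d\ge2$, then the purely atomic measure $\nu=\sum_{j\ge1}2^{\alpha j}(\delta_{2^{-j}\theta_j}+\delta_{-2^{-j}\theta_j})$, with $A=0$ and $b=0$, has $\Phi(r)\asymp r^\alpha$ for $r\le1$, and so $\sS=\Sp$.

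For the rectilinear process, Theorem \ref{t:martin} covers all bounded open sets which are locally Lipschitz graphs over coordinate hyperplanes. Fatness cannot replace this hypothesis in Theorem \ref{t:ratio}. Indeed, the process killed outside the fat set $D=(0,1)^2\cup(-1,0)^2$ cannot pass between the two squares, so the conclusion fails at $0$ for $u=s_D\1_{(0,1)^2}$ and $v=s_D$. Our results are qualitative: we do not obtain a modulus of continuity for $u/v$.

The proof of Theorem \ref{t:ratio} uses neither a Harnack inequality nor oscillation reduction. From a nonnegative solution $w$ we subtract, one scale after another, multiples of the mean exit times from $D\cap B(Q,r_j)$. The coefficient at each scale is what the jumps of that size into the cone contribute, and this keeps the remainder nonnegative. Translation invariance then shows that the remainder is almost increasing along the cone, which gives a Carleson-type estimate for it. By this estimate each step removes a fraction of the remainder comparable to the corresponding piece of the integral \eqref{e:test}. Hence the subtracted series exhausts $w$ at $Q$.

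The comparison of harmonic functions with mean exit times goes back to \cite{BKK08}, and the comparison of a solution with its translates is the sliding method \cite{BN}. Monotonicity along a cone was used by Ros-Oton and Weidner \cite{RW} for stable operators with $L^p$ spectral densities outside convex cones, and translations within a cone by Ignatiouk-Robert \cite{IR} for random walks.

Section 2 collects estimates of exit times, including the barrier needed for necessity. Theorem \ref{t:ratio} is proved in Section 3. The Martin boundary is studied in Section 4.

We write $B_r:=B(0,r)$ and $\|\cdot\|$ for the supremum norm. The notation $f\asymp g$ means that $f/g$ lies between two positive constants. The letter $c$ denotes a positive constant which may change from line to line, and the numbering of $c_0,c_1,\dots$ restarts in each proof. The constants $C_1,C_2,C_3$ depend only on $d$ and are fixed throughout.

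\section{Exit time estimates}

Put $b_r:=b+\int z(\1_{\{|z|<r\}}-\1_{\{|z|<1\}})\nu(dz)$ and
$$
h(r):=\frac{\tr A}{r^2}+\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(dz)+\frac{|b_r|}{r}.
$$
Since $|b_{2r}-b_r|\le2r\nu(B_r^c)$, we have $h(2r)\asymp h(r)$. Pruitt's theorem \cite{P} (see also the appendix of \cite{CW}) is the first of the estimates
\begin{equation}\label{e:pruitt}
\Phi(r)\asymp 1/h(r),\qquad \Phi(2r)\asymp\Phi(r),\qquad r>0,
\end{equation}
and the second follows from it. The constants depend only on $d$.

Let $U$ be an open subset of a ball of radius $r$. A jump of length at least $2r$ takes $X$ out of $U$. So for Borel $E\subset B_{2r}^c$ and bounded Borel $g$, the L\'evy system formula gives
\begin{equation}\label{e:ls}
\E_x\big[g(X_{\tau_U});\,X_{\tau_U}-X_{\tau_U-}\in E\big]=\E_x\int_0^{\tau_U}\!\!\int_Eg(X_t+z)\,\nu(dz)\,dt,\qquad x\in U.
\end{equation}

The next two lemmas are standard, cf.~\cite{BKK15,CW}.

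\begin{lemma}\label{l:exit}
There is $C_1$ such that $\P_x(|X_\sigma-x|\ge r)\le C_1\E_x[\sigma]/\Phi(r)$ for all $x\in\R^d$, $r>0$ and all integrable stopping times $\sigma$.
\end{lemma}

\begin{proof}
Take $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1=\varphi(0)$ and let $\varphi_r:=\varphi((\cdot-x)/r)$. By Taylor's formula $\|\L\varphi_r\|\le ch(r)$. By Dynkin's formula the probability is at most $1-\E_x\varphi_r(X_\sigma)\le ch(r)\E_x\sigma$.
\end{proof}

For an open set $D$ with $0\in\partial D$ we write
$$
\tau_r:=\tau_{D\cap B_r},\qquad s_r(x):=\E_x\tau_r .
$$
Thus $s_r$ has source $1$ in $D\cap B_r$, is positive there, and vanishes elsewhere.

\begin{lemma}\label{l:doubling}
If a bounded function $u$ vanishes on $B_r\setminus D$ and has source $f$ in $D\cap B_r$, then
$$
|u|\le\big(\|f\|+C_1\|u\|/\Phi(r/2)\big)s_r\qquad\text{on }B_{r/2}.
$$
In particular, there is $C_2$ such that $s_{2r}\le C_2s_r$ on $B_{r/2}$.
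\end{lemma}

\begin{proof}
We have $u(X_{\tau_r})=0$ unless $|X_{\tau_r}|\ge r$, so the first claim follows from \eqref{e:source} and Lemma \ref{l:exit}. For the second use $\|s_{2r}\|\le\Phi(4r)$ and \eqref{e:pruitt}.
\end{proof}

Suppose now that $D$ is Lipschitz at $0$ in the direction $\theta$. Then there is a cone $K=K(\theta,\kappa)$ such that, for all small $R>0$,
\begin{equation}\label{e:cone}
x+k\in D\qquad\text{for all } x\in\overline D\cap B_R,\ k\in K\cap B_R .
\end{equation}
Let $K_0:=K(\theta,\kappa/2)$ and fix $\gamma\in(0,1/2)$ such that
\begin{equation}\label{e:gamma}
B(z,\gamma|z|)\subset K\qquad\text{for all } z\in K_0.
\end{equation}

\begin{lemma}\label{l:access}
If $\theta\in\sS$, then $\lim_{r\to0}\sup_{D\cap B_r}s_r/s_R=0$.
\end{lemma}

\begin{proof}
Let $r<R/4$, $y\in D\cap B_r$ and $z\in K_0\cap B_{R/2}$. Then $B(y+z,\gamma|z|)\subset D\cap B_R$, and so $s_R(y+z)\ge\Phi(\gamma|z|)\ge c\Phi(|z|)$. By \eqref{e:ls}, for $x\in D\cap B_r$,
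$$
s_R(x)\ge\E_xs_R(X_{\tau_r})\ge c\,s_r(x)\int_{K_0\cap\{2r\le|z|<R/2\}}\Phi(|z|)\,\nu(dz).
$$
The integral tends to infinity as $r\to0$.
\end{proof}

In the last two lemmas of this section $X$ is symmetric. Then $b_r=0$, the function $h$ is nonincreasing, and $r^2h(r)$ is nondecreasing.

\begin{lemma}\label{l:small}
Let $X$ be symmetric with $\Phi(0+)=0$. If $\int_{F\cap B_1}\Phi(|z|)\nu(dz)<\infty$ for a Borel set $F$, then
$$
h_F(r):=\int_F\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(dz)=o(h(r))\qquad\text{as }r\to0.
$$
\end{lemma}

\begin{proof}
For $r\le1$ we have $(1\wedge|z|^2r^{-2})/h(r)\le1/h(|z|\wedge1)$, and the left side tends to $0$ with $r$. Apply dominated convergence.
\end{proof}

\begin{lemma}\label{l:barrier}
Let $d\ge2$, let $X$ be symmetric, and suppose that $\sS\ne\Sp$. Then there is an open circular cone $\Gamma$ with vertex $0$ such that, for all small $\rho$,
$$
\E_x\tau_{\Gamma\cap B_\rho}\le c\,\Phi(|x|),\qquad x\in\Gamma\cap B_\rho .
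$$
\end{lemma}

\begin{proof}
This is trivial if $\Phi(0+)>0$, so assume $\Phi(0+)=0$. If $A\ne0$, then $\theta\cdot A\theta=\tr A$ for at most two directions $\theta$. Since $\Sp\setminus\sS$ is open, we can choose coordinates $x=(x',x_d)$ so that $e_d\notin\sS$ and either $A=0$ or $\sum_{i<d}A_{ii}>0$. By symmetry, for some $\beta\in(0,1)$ the double cone $F:=\{|z'|<\beta|z_d|\}$ satisfies the hypothesis of Lemma \ref{l:small}.

Fix $a\in(0,\beta/2)$ with $2a^2A_{dd}\le\sum_{i<d}A_{ii}$ and put $q(x):=a^2x_d^2-|x'|^2$. For some $c_1\in(0,1)$,
\begin{equation}\label{e:q}
q(z)\le-c_1|z|^2+2|z|^2\1_F(z),\qquad \sum_{i,j}A_{ij}\partial_{ij}q\le-c_1\tr A .
\end{equation}
On the cone $\{|x'|<ax_d/2\}$ we have $q(x)\asymp|x|^2$, and there is $c_0\in(0,1)$ such that $q(x+z)>0$ for $x$ in this cone and $|z|\le c_0|x|$. Let $\Gamma:=\{|x'|<\eps x_d\}$ with $\eps<a/2$. If $x,x+z\in\Gamma$ and $|z|>c_0|x|$, then $|z'|\le\eps(1+2/c_0)|z|$. We fix $\eps$ so small that this forces $z\in F$.

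For $u>0$ define
$$
H(u):=\frac{\tr A}{u}+\int\frac{|z|^2}{u+|z|^2}\,\nu(dz),\qquad \psi:=1/H .
$$
Then $\psi$ is smooth and increasing, and $\psi(r^2)\asymp\Phi(r)$. The Cauchy--Schwarz inequality gives $2(H')^2\le HH''$. So $\psi$ is concave, and $u\psi'(u)\le\psi(u)$.

Let $U:=\Gamma\cap B_\rho$, and let $V:=\psi\circ q$ on $U$ and $V:=0$ elsewhere. Fix $x\in U$, put $u:=q(x)$ and let $\Delta(z):=\frac12(V(x+z)+V(x-z))-V(x)$. By concavity of $\psi$ and by the choice of $\eps$, respectively,
$$
\Delta(z)\le\psi'(u)q(z)\ \ \text{if }|z|\le c_0|x|,\qquad
\Delta(z)\le-\psi(u)+c\,\Phi(|z|)\1_{F\cap B_{2\rho}}(z)\ \ \text{if }|z|>c_0|x|.
$$
Put $k:=u^{-1}(\tr A+\int_{|z|\le c_0|x|}|z|^2\nu(dz))$ and $l:=\nu(|z|>c_0|x|)$. With \eqref{e:q} we obtain
$$
\L V(x)\le-c_1u\psi'(u)k-\psi(u)l+c\,\Phi(|x|)h_F(|x|)+c\int_{F\cap B_{2\rho}}\Phi(|z|)\,\nu(dz).
$$
By Lemma \ref{l:small} the last two terms tend to $0$ with $\rho$, uniformly in $x\in U$. Next, $H(u)\le k+l$ and $-uH'(u)\ge c_2k$. If $l\ge H(u)/2$, then $\psi(u)l\ge1/2$. Otherwise $k\ge H(u)/2$, and $u\psi'(u)k\ge c_2k^2/H(u)^2\ge c_2/4$. Hence $\L V\le-c_3$ on $U$ for small $\rho$.

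The function $V$ is bounded, nonnegative and smooth in $U$. Dynkin's formula therefore gives $c_3\E_x\tau_W\le V(x)\le c\Phi(|x|)$ for every open $W$ with $\overline W\subset U$. As $W\uparrow U$ we have $\tau_W\uparrow\tau_U$ a.s.\ by quasi-left continuity, and the lemma follows.
\end{proof}

\section{Boundary limits of ratios}

In this section $D$ is Lipschitz at $0\in\partial D$ in a direction $\theta\in\sS$, and $K,K_0,\gamma,R$ are as in \eqref{e:cone} and \eqref{e:gamma}. We call $w:\R^d\to[0,1]$ \emph{admissible} if it is continuous in $B_R$, vanishes on $B_R\setminus D$ and has a source $f$ in $D\cap B_R$ with $0\le f\le1$.

The first lemma says that a nonnegative remainder is almost increasing along $K$. The error does not depend on the number or the size of the subtracted terms.

\begin{lemma}\label{l:slide}
Let $w$ be admissible and $\eta>0$. There are $R_1\in(0,R/4)$ and $R_2\in(0,R_1/4)$ with the following property. Let $g=\sum_ia_is_{r_i}$ be a finite sum with $a_i\ge0$ and $r_i\le R_2$, and suppose that $g\le w$ on $\R^d$. Then for $x\in B_{R_1/2}$ and $k\in K$ with $|k|\le R_2$,
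$$
(w-g)(x+k)\ \ge\ w(x)-\sum_ia_is_{r_i+|k|}(x)-\eta s_R(x).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{l:access} we can choose $R_1<R/4$ so that $(2+C_1/\Phi(R/4))s_{R_1}\le\eta s_R$. Let $\omega$ be the modulus of continuity of $w$ on $\overline B_{3R/4}$, and choose $R_2<R_1/4$ with $C_1\omega(R_2)\le\Phi(R_1/2)$.

If $x\notin D$, the right side of the claimed inequality is zero. Let $x\in D$ and $\sigma:=\tau_{R_1}$. Under $\P_x$ the process $X+k$ is a copy of $X$ started at $x+k$, and by \eqref{e:cone} it stays in $D\cap B_R$ before $\sigma$. Since $f\ge0$,
$$
w(x+k)\ge\E_xw(X_\sigma+k).
$$
Let $T_i$ be the exit time of $X+k$ from $D\cap B_{r_i}$. Before $T_i\wedge\sigma$ the process $X$ lies in $D\cap B_{r_i+|k|}$. So by the strong Markov property,
$$
s_{r_i}(x+k)=\E_x[T_i\wedge\sigma]+\E_x[s_{r_i}(X_\sigma+k);\sigma<T_i]\le s_{r_i+|k|}(x)+\E_xs_{r_i}(X_\sigma+k).
$$
Consequently
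\begin{equation}\label{e:slide1}
(w-g)(x+k)\ge\E_x(w-g)(X_\sigma+k)-\sum_ia_is_{r_i+|k|}(x).
\end{equation}

If $|X_\sigma|<R_1$, then $X_\sigma\notin D$, and $(w-g)(X_\sigma+k)\ge0=w(X_\sigma)$. If $|X_\sigma|\ge R_1$, then $g(X_\sigma+k)=0$. Thus in all cases
$$
(w-g)(X_\sigma+k)\ge w(X_\sigma)-\omega(R_2)\1_{\{|X_\sigma|\ge R_1\}}-\1_{\{|X_\sigma|\ge R/2\}}.
$$
Also $\E_xw(X_\sigma)\ge w(x)-s_{R_1}(x)$, because $f\le1$. Lemma \ref{l:exit} now gives
$$
\E_x(w-g)(X_\sigma+k)\ge w(x)-\Big(1+\frac{C_1\omega(R_2)}{\Phi(R_1/2)}+\frac{C_1}{\Phi(R/4)}\Big)s_{R_1}(x)\ge w(x)-\eta s_R(x).
$$
Insert this in \eqref{e:slide1}.
\end{proof}

Next comes the Carleson-type estimate. We do not try to bound the contribution of long jumps directly. We compare it with the contribution of the same jumps made from a ball inside the cone.

\begin{lemma}\label{l:carleson}
Let $w,\eta,R_1,R_2$ and $g$ be as in Lemma \ref{l:slide}. Suppose that $B(p,4r)\subset K$, $|p|+4r\le R_2$, and $\wt r_i\ge r_i+|p|+4r$ for every $i$. Put
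$\wt w:=w-\sum_ia_is_{\wt r_i}-\eta s_R$. Then
$$
\wt w(x)\le\Big(C_3\frac{(w-g)(p)}{\Phi(r)}+1+\nu(B_{R_1/4}^c)\Big)s_r(x),\qquad x\in B_{r/2}.
$$
\end{lemma}

\begin{proof}
Write $\bar a:=\sum_ia_i$ and $Ju(y):=\int_{|z|\ge2r}u(y+z)\nu(dz)$. If $y\in B_{3r}$ and $p'\in B(p,r)$, then $k:=p'-y$ lies in $K$ and $|k|\le|p|+4r$. So Lemma \ref{l:slide} gives
\begin{equation}\label{e:c1}
\wt w(y)\le(w-g)(p),\qquad y\in B_{3r}.
\end{equation}
It also gives $\wt w(y+z)\le(w-g)(p'+z)$ for $y\in B_r$ and $|z|<R_1/4$. For the remaining $z$ we use $\wt w\le1$ and $w-g\ge0$. Hence
\begin{equation}\label{e:c2}
\sup_{B_r}J\wt w\le\inf_{B(p,r)}J(w-g)+\nu(B_{R_1/4}^c).
\end{equation}

Let $T:=\tau_{B(p,r)}$. By \eqref{e:cone}, $B(p,r)\subset D\cap B_R$, so $w(p)\ge\E_pw(X_T)$. Moreover $s_{r_i}(p)\le\Phi(r)+\E_ps_{r_i}(X_T)$. Since $w-g\ge0$, \eqref{e:ls} yields
\begin{equation}\label{e:c3}
(w-g)(p)\ge\E_p(w-g)(X_T)-\bar a\,\Phi(r)\ge\Phi(r)\Big(\inf_{B(p,r)}J(w-g)-\bar a\Big).
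\end{equation}

The function $\wt w$ vanishes on $B_r\setminus D$ and has source $f-\bar a-\eta$ in $D\cap B_r$. Let $x\in D\cap B_{r/2}$. Either $X$ leaves $D\cap B_r$ by a jump of length at least $2r$, or $X_{\tau_r}\in B_{3r}$. By \eqref{e:ls} and \eqref{e:c1},
$$
\wt w(x)\le(w-g)(p)\,\P_x(|X_{\tau_r}|\ge r)+\Big(\sup_{B_r}J\wt w+1-\bar a\Big)s_r(x).
$$
The probability is at most $C_1s_r(x)/\Phi(r/2)$. When we substitute \eqref{e:c2} and \eqref{e:c3} in the second term, $\bar a$ cancels. The claim follows from \eqref{e:pruitt}.
\end{proof}

Let $v$ be positive on $D\cap B_R$ with $v\asymp s_R$ near $0$. Let $(x_n)$ and $(x_n')$ be sequences in $D\cap B_R$ tending to $0$, and fix a Banach limit $\operatorname{Lim}$. For functions $u$ with $|u|\le cs_R$ near $0$ put
$$
\Lambda(u):=\operatorname{Lim}\frac{u(x_n)}{v(x_n)},\qquad \Lambda'(u):=\operatorname{Lim}\frac{u(x_n')}{v(x_n')}.
$$
These functionals are linear and monotone, and depend only on the values of $u$ near $0$.

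\begin{prop}\label{p:key}
Let $\eta\in(0,1)$. After possibly interchanging $\Lambda$ and $\Lambda'$, every admissible $w$ satisfies
$$
\Lambda(w)\le(1+\eta)\Lambda'(w)+\eta\Lambda(s_R).
$$
\end{prop}

\begin{proof}
\emph{Step 1: choice of scales.} For $r\le R$ let $t(r):=\Lambda(s_r)$ and $t'(r):=\Lambda'(s_r)$. By Lemmas \ref{l:doubling} and \ref{l:access}, the function $t$ is positive and nondecreasing, $t(2r)\le C_2t(r)$, and $t(0+)=0$. The same holds for $t'$.

Choose an integer $n\ge1$ with $(1+\eta)^n\ge C_2^2$, and define $\delta$ by $(1+\delta)^n=2$. The product $tt'$ grows by at most the factor $C_2^2$ on a dyadic interval. So for every large $j$ there is $r_j\in[2^{-j-1},2^{-j})$ with
\begin{equation}\label{e:flat}
t((1+\delta)r_j)\le(1+\eta)t(r_j),\qquad t'((1+\delta)r_j)\le(1+\eta)t'(r_j).
\end{equation}
Let $N:=5/\gamma$ and
$$
E_j:=\{z\in K_0:N2^{-j}\le|z|<N2^{-j+1}\},\qquad\eps_j:=\Phi(r_j)\nu(E_j).
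$$
The sets $E_j$ are disjoint, and $\sum_j\eps_j=\infty$ by \eqref{e:test} and \eqref{e:pruitt}.

After possibly interchanging $\Lambda$ and $\Lambda'$, the sum of $\eps_j$ over the indices with $t(r_j)\le t'(r_j)$ diverges. This choice does not involve $w$. Now fix an admissible $w$, and take $R_1,R_2$ from Lemma \ref{l:slide}. We pass to a residue class modulo a large integer and discard finitely many indices. This gives a set $I$ with $\sum_{j\in I}\eps_j=\infty$ such that for $j\in I$,
\begin{equation}\label{e:I}
t(r_j)\le t'(r_j),\qquad 3N2^{-j}\le R_2,\qquad 3N2^{-j}\le\delta r_i\ \text{ for all } i\in I,\ i<j.
\end{equation}
From now on all indices belong to $I$.

\emph{Step 2: subtraction.} Define recursively
$$
w_j:=w-\sum_{i<j}a_is_{r_i},\qquad m_j:=\inf\{w_j(y+z):y\in B_{r_j},\ z\in E_j\},\qquad a_j:=m_j\,\nu(E_j).
$$
We claim that $w_j\ge0$ on $\R^d$ for every $j$, so that also $a_j\ge0$. For the first index $w_j=w$. Suppose that $w_i\ge0$ for all $i\le j$. If $i\le j$, $y\in B_{r_j}$ and $z\in E_i$, then $y\in B_{r_i}$ and $|y+z|\ge r_i$. Hence $w_j(y+z)=w_i(y+z)\ge m_i$.

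The function $w_j$ has source $f-\sum_{i<j}a_i$ in $D\cap B_{r_j}$. So for $x\in D\cap B_{r_j}$, by \eqref{e:ls} with $E=\bigcup_{i\le j}E_i$,
$$
w_j(x)\ge\E_xw_j(X_{\tau_{r_j}})-s_{r_j}(x)\sum_{i<j}a_i
\ge s_{r_j}(x)\Big(\sum_{i\le j}m_i\nu(E_i)-\sum_{i<j}a_i\Big)=a_js_{r_j}(x).
$$
Elsewhere $s_{r_j}=0$. Thus $w_j-a_js_{r_j}\ge0$, which proves the claim. Applying $\Lambda'$ and using \eqref{e:I}, we get
\begin{equation}\label{e:sum}
\sum_ja_jt(r_j)\le\sum_ja_jt'(r_j)\le\Lambda'(w)<\infty.
\end{equation}

\emph{Step 3: exhaustion.} Let
$$
\wt w_j:=w-\sum_{i<j}a_is_{(1+\delta)r_i}-\eta s_R .
$$
Take $p=y+z$ with $y\in B_{r_j}$ and $z\in E_j$. Then $B(p,4r_j)\subset B(z,\gamma|z|)\subset K$ and $|p|+4r_j\le3N2^{-j}$. By \eqref{e:I} and Step 2, Lemma \ref{l:carleson} applies with $g=w-w_j$, $r=r_j$ and $\wt r_i=(1+\delta)r_i$. We take the infimum over $p$, apply $\Lambda$ and multiply by $\eps_j$. With $c_1:=1+\nu(B^c_{R_1/4})$ this gives
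$$
\eps_j\big(\Lambda(\wt w_j)-c_1t(r_j)\big)\le C_3\,a_jt(r_j).
$$
The right side is summable by \eqref{e:sum}, while $\sum_j\eps_j=\infty$ and $t(r_j)\to0$. Therefore the nonincreasing sequence $\Lambda(\wt w_j)$ cannot have a positive limit. By \eqref{e:flat} and \eqref{e:sum},
\[
\Lambda(w)-\eta\Lambda(s_R)\le\sum_ja_jt((1+\delta)r_j)\le(1+\eta)\Lambda'(w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ratio}]
We may assume that $Q=0$ and that $B=B_R$ with $R$ as in \eqref{e:cone}. Let $f_u,f_v$ be the sources of $u,v$. Choose a compact set $E\subset K_0\cap B_{R/2}\subset D$ with $\nu(E)>0$. Fix $r<R$ so small that $E+\overline B_r$ is a compact subset of $(D\cap B_R)\setminus B_{2r}$. Since $v$ is positive and continuous there,
\begin{equation}\label{e:vlow}
\int_Ev(y+z)\,\nu(dz)\ge c_1>0,\qquad y\in B_r.
\end{equation}
By \eqref{e:ls}, $v\ge c_1s_r$. With Lemma \ref{l:doubling} this shows that $|u|\le c_2v$ on $B_{r/2}$, and that $v\asymp s_{r/4}$ near $0$.

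For $\ell\ge c_2$ put $w_\pm:=(\ell v\pm u)\1_{B_{r/2}}\ge0$. By the L\'evy system formula, $w_\pm$ has in $D\cap B_{r/4}$ the source
$$
y\mapsto \ell f_v(y)\pm f_u(y)+\int_{|y+z|\ge r/2}(\ell v\pm u)(y+z)\,\nu(dz).
$$
On $B_{r/4}$ this function is bounded, and by \eqref{e:vlow} it is nonnegative once $\ell$ is large. Fix such an $\ell$. Then small positive multiples of $w_+$ and $w_-$ are admissible, with $r/4$ in place of $R$.

Let $\xi$ and $\xi'$ be the limits of the bounded function $u/v$ along two sequences in $D$ tending to $0$. For each $\eta\in(0,1)$, Proposition \ref{p:key} gives, after possibly interchanging $\xi$ and $\xi'$,
$$
\ell+\xi\le(1+\eta)(\ell+\xi')+c_3\eta\qquad\text{and}\qquad \ell-\xi\le(1+\eta)(\ell-\xi')+c_3\eta,
$$
with $c_3$ independent of $\eta$. Hence $|\xi-\xi'|\le(2\ell+c_3)\eta$. Letting $\eta\to0$ we get $\xi=\xi'$.
\end{proof}

\section{Martin boundary}

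Until Theorem \ref{t:martin} is proved, $D$ satisfies its hypothesis. For $\lambda\ge0$ let
$$
G^\lambda_Df(x):=\E_x\int_0^{\tau_D}e^{-\lambda t}f(X_t)\,dt,\qquad x\in\R^d .
$$
This function vanishes outside $D$.

\begin{lemma}\label{l:cont}
If $f\in C(\overline D)$ and $\lambda\ge0$, then $G_D^\lambda f$ is continuous on $\R^d$.
\end{lemma}

\begin{proof}
Let $T:=\tau_{\overline D}$. We first show that $\P_Q(T=0)=1$ for $Q\in\partial D$. Take $Q=0$. By \eqref{e:cone}, the set $-K\cap B_R$ is disjoint from $\overline D$. By \eqref{e:gamma}, a jump $z\in-K_0\cap B_{R/2}$ made no later than the exit time from $B_{\gamma|z|/2}$ lands in this set. There is at most one such jump in $(0,T]$, so the L\'evy system formula gives
\begin{equation}\label{e:onejump}
\int_{-K_0\cap B_{R/2}}\E_0\big[T\wedge\tau_{B_{\gamma|z|/2}}\big]\,\nu(dz)\le1.
\end{equation}
Lemma \ref{l:exit} with $\sigma=\tau_{B_r}\wedge t$ shows that $\P_0(\tau_{B_r}>\Phi(r)/(2C_1))\ge1/2$. Also $\Phi(0+)=0$, because $\nu$ is infinite. If $T>0$ a.s., it follows that $\E_0[T\wedge\tau_{B_r}]\ge\Phi(r)/(8C_1)$ for small $r$. Then \eqref{e:onejump} contradicts $-\theta\in\sS$. By Blumenthal's zero-one law, $T=0$ a.s.

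Now work under $\P_0$, let $\tau(x)$ be the exit time of $x+X$ from $D$, and let $x_n\to x$. By the above and the strong Markov property, $\tau(x)$ is a.s.\ the entrance time of $x+X$ into the open set $\R^d\setminus\overline D$. So $\limsup\tau(x_n)\le\tau(x)$. By quasi-left continuity, the exit times of $x+X$ from $\{y:\operatorname{dist}(y,D^c)>1/k\}$ increase a.s.\ to $\tau(x)$. So $\liminf\tau(x_n)\ge\tau(x)$. All these times are bounded by the exit time of $X$ from a fixed ball, and dominated convergence finishes the proof.
\end{proof}

Let $f\in C(\overline D)$. By Lemma \ref{l:cont}, Theorem \ref{t:ratio} applies to $u=G_Df$ and $v=s_D$ at every boundary point. Hence
$$
M_Df:=G_Df/s_D
$$
extends continuously to $\overline D$. In other words, $y\mapsto M_D(y,\cdot)$ extends to a weakly continuous map from $\overline D$ to the probability measures on $\overline D$. In particular $\partial_M^QD$ is a single point for every $Q\in\partial D$. To study this point we approximate Green potentials by test functions.

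\begin{lemma}\label{l:approx}
Let $f\in C(\overline D)$ and suppose that $F:=G_Df>0$ in $D$. Then there are nonnegative $\varphi_n\in C_c^\infty(D)$ and functions $f_n\in C_c(D)$ such that $\varphi_n\to F$ uniformly, $f_n\to f$ pointwise in $D$, $\|f_n\|\le\|f\|$, and $\L\varphi_n\ge-f_n$ on $\R^d$.
\end{lemma}

\begin{proof}
Let $\chi_n$ be a convex $C^1$ function with $\chi_n=0$ on $(-\infty,1/n]$ and $\chi_n'=1$ on $[2/n,\infty)$. By Lemma \ref{l:cont}, both $F_n:=\chi_n(F)$ and $g_n:=\chi_n'(F)f$ belong to $C_c(D)$. Moreover $F_n\to F$ uniformly and $g_n\to f$ pointwise in $D$.

Since $F\ge0$, we have $\E_xF(X_t)\ge F(x)-\E_x\int_0^{t\wedge\tau_D}f(X_s)ds$. By convexity,
$$
\frac{\E_xF_n(X_t)-F_n(x)}{t}\ge-\chi_n'(F(x))\,\frac1t\,\E_x\int_0^{t\wedge\tau_D}f(X_s)\,ds,\qquad x\in\R^d .
$$
The right side converges boundedly to $-g_n(x)$ as $t\to0$. Convolving with a smooth probability density $\zeta_n$ of compact support and letting $t\to0$, we get $\L(F_n*\zeta_n)\ge-g_n*\zeta_n$. Take $\varphi_n:=F_n*\zeta_n$ and $f_n:=g_n*\zeta_n$, with the support of $\zeta_n$ shrinking to $0$ fast enough.
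\end{proof}

\begin{prop}\label{p:harm}
For every $Q\in\partial D$, the measure $M_D(Q,\cdot)$ is carried by $D$ and is harmonic. Moreover, there is a nonnegative $\varphi_0\in C_c^\infty(D)$ with $\L\varphi_0>0$ on $\partial D$.
\end{prop}

\begin{proof}
For $\varphi\in C_c^\infty(D)$, Dynkin's formula gives $G_D\L\varphi=-\varphi$, which vanishes near $Q$. Therefore
\begin{equation}\label{e:zero}
\int_{\overline D}\L\varphi(x)\,M_D(Q,dx)=0 .
\end{equation}
Take $\varphi_n$ from Lemma \ref{l:approx} with $f=1$, and let $P\in\partial D$. Then $\L\varphi_n(P)=\int\varphi_n(P+z)\nu(dz)\ge0$. As in Lemma \ref{l:access}, $s_D(P+z)\ge c\Phi(|z|)$ for small $z$ in a cone around $\theta(P)$. So Fatou's lemma and \eqref{e:test} give $\L\varphi_n(P)\to\infty$.

On the other hand, $\L\varphi_n\ge-1$ and \eqref{e:zero} imply $\int_{\partial D}\L\varphi_n\,dM_D(Q,\cdot)\le1$. Hence $M_D(Q,\partial D)=0$, and \eqref{e:zero} says that $M_D(Q,\cdot)$ is harmonic. By compactness of $\partial D$, a finite sum of the $\varphi_n$ serves as $\varphi_0$.
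\end{proof}

\begin{lemma}\label{l:dense}
As $\lambda\to\infty$, $G_D^\lambda1/s_D\to0$ uniformly on $D$. The set $\{M_Df:f\in C(\overline D)\}$ is dense in $C(\overline D)$.
\end{lemma}

\begin{proof}
By the resolvent equation, $G^\lambda_Dg/s_D=M_D(g-\lambda G_D^\lambda g)$ for $g\in C(\overline D)$. The continuous functions $1-\lambda G_D^\lambda1(x)=\E_xe^{-\lambda\tau_D}$ decrease to $0$ in $D$. By Proposition \ref{p:harm}, their images under $M_D$ decrease to $0$ on all of $\overline D$. Dini's theorem gives the first claim.

Let $g\in C(\overline D)$ have modulus of continuity $\omega$, and put $F_\lambda:=\lambda G_D^\lambda(gs_D)$. Then $F_\lambda/s_D$ lies in the range of $M_D$. If $e$ is an independent exponential time with rate $\lambda$, then for $x\in D$,
$$
F_\lambda(x)=\E_x[(gs_D)(X_e);e<\tau_D],\qquad s_D(x)=G_D^\lambda1(x)+\E_x[s_D(X_e);e<\tau_D].
$$
Apply Lemma \ref{l:exit} with $\sigma=e\wedge\tau_D$, whose mean is $G_D^\lambda1(x)$. For every $\rho>0$ we get
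$$
|F_\lambda-gs_D|\le\omega(\rho)s_D+\|g\|\Big(1+\frac{2C_1\|s_D\|}{\Phi(\rho)}\Big)G_D^\lambda1 .
$$
Divide by $s_D$, and let $\lambda\to\infty$ and then $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:martin}]
By Lemma \ref{l:dense} the functions $M_Df$ separate the points of $\overline D$. All the measures $M_D(y,\cdot)$ are carried by $D$. So $y\mapsto M_D(y,\cdot)$ is injective and vaguely continuous on the compact set $\overline D$, hence a homeomorphism onto its image.

By Proposition \ref{p:harm}, \eqref{e:rep} defines a harmonic $m$ for each finite $\mu$. Conversely, let $m$ be harmonic. The function $\L\varphi_0$ is $m$-integrable and bounded away from zero near $\partial D$, so $m$ is finite. We claim that for $f\in C(\overline D)$,
\begin{equation}\label{e:pos}
M_Df>0\ \text{ on }\partial D\quad\Longrightarrow\quad\int_D f\,dm\ge0 .
\end{equation}
Indeed, in this case $G_Df>0$ in $D$ outside a compact subset. So there is $\varphi\in C_c^\infty(D)$ with $G_D(f-\L\varphi)=G_Df+\varphi>0$ in $D$. Lemma \ref{l:approx}, applied to $f-\L\varphi$, gives $\int f_n\,dm\ge-\int\L\varphi_n\,dm=0$. By dominated convergence $\int f\,dm=\int(f-\L\varphi)\,dm\ge0$.

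Since $M_D1=1$, \eqref{e:pos} shows that $M_Df|_{\partial D}\mapsto\int f\,dm$ is a well-defined, positive and bounded linear functional. Its domain contains the constants and is dense in $C(\partial D)$ by Lemma \ref{l:dense}. By the Riesz theorem there is a unique finite measure $\mu$ on $\partial D$ with $\int f\,dm=\int M_Df\,d\mu$ for all $f\in C(\overline D)$. This is \eqref{e:rep}.

If $m\le M_D(Q,\cdot)$ is harmonic, then so is $M_D(Q,\cdot)-m$. By uniqueness their representing measures add up to $\delta_Q$. Thus $m$ is a multiple of $M_D(Q,\cdot)$, which proves minimality.

Finally, $G_D=\lambda G_DG_D^\lambda+G_D^\lambda$ gives $\|M_Df-M_D(\lambda G_D^\lambda f)\|\le\|f\|\sup_DG_D^\lambda1/s_D$. By Lemma \ref{l:dense}, $M_D(Q,\cdot)$ is the limit in total variation of $\int M_D(Q,dx)\,\lambda G_D^\lambda(x,\cdot)$. These measures are absolutely continuous if the resolvent of $X$ is.
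\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Theorem \ref{t:martin} shows that (i) implies (ii). Suppose that (i) fails. Fix $z_0\ne0$ in the support of $\nu$, and take $\Gamma$ and $\rho<|z_0|/2$ from Lemma \ref{l:barrier}. Then
$$
D:=(\Gamma\cap B_{2\rho})\cup\{x:3\rho/2<|x|<2|z_0|\}
$$
is a bounded Lipschitz domain which contains $z_0$, and $D\cap B_\rho=\Gamma\cap B_\rho$. By Lemmas \ref{l:doubling} and \ref{l:barrier}, $s_D(y)\le c\Phi(|y|)$ near $0$.

For small $y\in\Gamma$ on the axis of $\Gamma$ we have $B(y,c_1|y|)\subset D$. Hence
$$
M_D\big(y,B(y,c_1|y|)\big)\ge\Phi(c_1|y|)/s_D(y)\ge c_2 .
$$
So along some sequence $y_n\to0$ the measures $M_D(y_n,\cdot)$ converge weakly on $\overline D$ to a measure $m$ with $m(\{0\})\ge c_2$. Its restriction to $D$ belongs to $\partial_M^0D$.

Take a nonnegative $\varphi\in C_c^\infty(D)$ with $\varphi(z_0)>0$. As in \eqref{e:zero}, $\int_{\overline D}\L\varphi\,dm=0$. Since $\L\varphi\ge0$ on $\partial D$,
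$$
\int_D\L\varphi\,dm\le-c_2\L\varphi(0)=-c_2\int\varphi\,d\nu<0 .
$$
Thus $m|_D$ is nonzero and not harmonic, and (ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:examples}]
(a) Here $\Phi(r)=cr^\alpha$. In polar coordinates, the integral in \eqref{e:test} is a constant times the spectral measure of $K(\theta,\kappa)\cap\Sp$ times $\int_0^1dr/r$.

(b) Here $A=0$ and $h(r)\asymp\sup_{|\xi|\le1/r}\Psi_X(\xi)\asymp r^{-\alpha}$ for $r\le1$. Suppose that a unit vector $e$ is orthogonal to $\sS$, and let $a\in(0,1)$. By compactness, $F:=\{z\ne0:|z\cdot e|\ge a|z|\}$ is covered by finitely many cones on which the integral in \eqref{e:test} converges. By Lemma \ref{l:small}, as $r\to0$,
$$
\Psi_X(e/r)\le2h_F(r)+2h(r/a)\le(o(1)+ca^\alpha)r^{-\alpha}.
$$
For small $a$ this is a contradiction. Hence the symmetric set $\sS$ spans $\R^d$. At each boundary point of a $C^1$ open set, some $\theta\in\sS$ therefore makes an acute angle with the inner normal, and the set is Lipschitz in that direction.

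(c) We have $\Phi(0+)=0$ and $h_{\R^d}=h$. So Lemma \ref{l:small} forces $\int_{B_1}\Phi(|z|)\nu(dz)=\infty$. By comparability with a rotationally invariant measure, the integral diverges on every open cone.
\end{proof}

\begin{remark}\label{r:classical}
Let $X$ be symmetric and let $D$ be as in Theorem \ref{t:martin}.

(a) The representation \eqref{e:rep} covers harmonic functions defined by the mean value property. Let $u\ge0$ be locally integrable in $D$ and zero outside $D$, with $u(x)=\E_xu(X_{\tau_{B(x,r)}})$ whenever $\overline{B(x,r)}\subset D$. Let $\pi_r$ be the $\P_0$-law of $X_{\tau_{B_r}}$, and for $\varphi\in C_c^\infty(D)$ put $\L_r\varphi:=(\pi_r*\varphi-\varphi)/\Phi(r)$. By symmetry of $\pi_r$, $\int u\,\L_r\varphi\,dx=0$ for small $r$. By Dynkin's formula, $\L_r\varphi\to\L\varphi$ uniformly. Taking $\varphi=\varphi_0$ shows that $u\in L^1(D)$. Letting $r\to0$ then shows that $u\,dx$ is harmonic.

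(b) The normalization by $s_D$ is only a convenience. The limits found in Theorem \ref{t:martin} and in the proof of Theorem \ref{t:main} are nonzero, so any other normalization with a nonzero limit changes them by a constant factor.

In particular, suppose that there is a Green function and that the ratios $G_D(\cdot,y)/G_D(x_0,y)$ are locally bounded and equicontinuous as $y\to\partial D$, as they are in the setting of \cite{KSV}. Every subsequential limit as $y\to Q$ is then a continuous multiple of the density of $M_D(Q,\cdot)$ which equals $1$ at $x_0$. So the ratios converge locally uniformly, and our Martin boundary is the one defined by pointwise limits.
\end{remark}

\end{document}
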